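\documentclass[a4paper,11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\din}{\partial_{\mathrm{in}}}
\newcommand{\Reff}{\mathcal{R}_{\mathrm{eff}}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{Harmonic measure and the ends of the UST\\ on graphs with no infinite clique minor}}
\author{Claude}
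\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki and van Engelenburg showed that four properties of a recurrent unimodular random graph are equivalent: uniqueness of the potential kernel, existence of harmonic measure from infinity, an anchored Harnack inequality, and one-endedness of the uniform spanning tree. We prove this equivalence, without unimodularity, for every recurrent graph with no infinite clique minor, and so for every recurrent planar graph. The condition is exact: every one-ended graph with such a minor has a recurrent subdivision on which the equivalence fails. We also remove the recurrence assumption and count the ends. On any network with no infinite clique minor, the number of excessive ends of the free uniform spanning forest is one less than the number of extremal harmonic measures from infinity.
\end{abstract}

\tableofcontents

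\section{Introduction}

\subsection{Background and main result}

Let $G=(V,E)$ be an infinite, connected, locally finite graph with a root $o$. If $G$ is recurrent, the uniform spanning trees of a finite exhaustion converge to a random spanning tree $\cT$ of $G$, the \textbf{uniform spanning tree} (UST). It is \textbf{one-ended} if it contains no bi-infinite simple path. We ask to what extent the ends of $\cT$ are determined by the potential theory of $G$.

A \textbf{potential} is a function $a:V\to[0,\infty)$ with $a(o)=0$ and $\Delta a=\id_o$, where $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. The potentials form a nonempty compact convex set. Consider the following properties.
\begin{itemize}
\item[(a)] There is only one potential, the \textbf{potential kernel}.
\item[(b)] \textbf{Harmonic measure from infinity} exists: for each finite nonempty $K\subset V$, the law of the first point of $K$ hit by a random walk from $x$ converges as $x\to\infty$.
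\item[(c)] The \textbf{anchored Harnack inequality} holds: there are a constant $C$ and finite sets $V_R\uparrow V$ such that $\max_{\partial V_R}f\le C\min_{\partial V_R}f$ for all $R$ and all $f\ge0$ which vanish at $o$ and are harmonic elsewhere.
\item[(d)] $\cT$ is a.s.\ one-ended.
\end{itemize}
Benjamini, Lyons, Peres and Schramm \cite[Theorem 14.2]{BLPS} proved that (d) implies (b). The main theorem of Berestycki and van Engelenburg \cite{BvE} is that (a)--(d) are equivalent for recurrent unimodular random graphs of finite expected degree. (We have phrased (a) and (b) as in \cite{vEH,NP2}.) Van Engelenburg and Hutchcroft \cite{vEH} removed the assumption on the degree, and showed that in the unimodular setting these properties hold whenever $G$ is one-ended.

For deterministic graphs, Nachmias and Peres \cite{NP1} proved that some potential tends to infinity. Together with \cite{BvE}, this makes (a), (b) and (c) equivalent on every recurrent graph. They also showed \cite{NP2} that (a) does not imply (d) in general, by putting suitable conductances on $\mathbb Z^d$, $d\ge5$. What remains is to find the graphs on which this last implication holds.

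We say that $G$ has an \textbf{infinite clique minor} if it contains infinitely many disjoint connected sets of vertices, any two of which are joined by an edge. Throughout, ends and extreme points are counted in $\{1,2,\dots,\infty\}$; we do not distinguish between infinite cardinals.

\begin{theorem}\label{T:main}
Let $G$ be a recurrent graph with no infinite clique minor. Then \textup{(a)}--\textup{(d)} are equivalent. More precisely, the number of ends of $\cT$ is a.s.\ equal to the number of extremal potentials.
\end{theorem}

If $G$ has several ends then all four properties fail, so the equivalence only has content for one-ended graphs. Among these, every infinite clique minor gives a counterexample.

\begin{theorem}\label{T:sharp}
Every one-ended graph with an infinite clique minor has a recurrent subdivision which satisfies \textup{(a)}, \textup{(b)} and \textup{(c)}, and whose UST a.s.\ has uncountably many ends. Moreover, on this subdivision two independent walks conditioned never to return to the root a.s.\ intersect infinitely often.
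\end{theorem}

Theorem \ref{T:main} is a case of a result about all \textbf{networks}, that is, graphs with arbitrary positive conductances, recurrent or not. Let $\fF$ be the free uniform spanning forest, which equals $\cT$ in the recurrent case, and set
\[
N=1+\sum_{T\text{ a tree of }\fF}\big(\mathrm{ends}(T)-1\big).
\]
The sum is the number of \textbf{excessive ends}, studied for the wired forest in \cite{LMS,Hut}. Li and Yu \cite{LY} proved that $N$ is a.s.\ constant.

For finite nonempty $K\subset V$, let $H_K(x,\cdot)$ be the limit of the harmonic measure of $K$ from $x$ along an exhaustion with free boundary conditions (see Section \ref{S:background}). On a recurrent network this is the usual harmonic measure. Following \cite{vEH}, let $\cH$ be the set of families $h=(h_K)_K$ such that $h_K$ is a probability measure on the inner boundary of $K$, and $h_K=h_LH_K$ whenever $K\subset L$. These are the \textbf{harmonic measures from infinity}. Let $m$ be the number of extreme points of the compact convex set $\cH$.

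\begin{theorem}\label{T:general}
On every network, $m\le N$. If $m<N$, then $N=\infty$ and the underlying graph has an infinite clique minor.
\end{theorem}

\subsection{Some applications}

\paragraph{A characterisation.} Subdividing edges does not create an infinite clique minor. Theorems \ref{T:main} and \ref{T:sharp} therefore combine as follows.

\begin{corollary}
Let $G$ be one-ended. Properties \textup{(a)}--\textup{(d)} are equivalent on every recurrent subdivision of $G$ if and only if $G$ has no infinite clique minor.
\end{corollary}

\paragraph{Planar graphs.} Theorem \ref{T:main} covers all recurrent planar graphs, with no condition on degrees, faces or the dual. For proper plane graphs with a locally finite recurrent dual, (d) was known \cite[Theorem 12.4]{BLPS}. For planar graphs satisfying (a), it follows from \cite{BvE,BCG,NP1} that two conditioned walks intersect infinitely often. The planar case of one-endedness is mentioned in \cite[Section 8]{BvE}, but the theorem proved there uses unimodularity to pass from intersections to (d). Some additional input is needed for that step, as Theorem \ref{T:sharp} shows; see also the examples in \cite{NP2}.

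\paragraph{Unimodular graphs.} The UST of a recurrent unimodular random graph has at most two ends \cite[Theorem 6.2 and Proposition 7.1]{AL}. Hence $N=m$ by Theorem \ref{T:general}, which thus contains the equivalence of \cite{BvE}.

\paragraph{Transient networks.} In the transient case we obtain a criterion for one-endedness with no isoperimetric assumption; compare \cite{LMS}.

\begin{corollary}
Let $G$ be a transient network with no infinite clique minor, on which the free and wired spanning forests agree. If the probability that a walk from $x$ ever hits $o$ tends to $0$ as $x\to\infty$, then a.s.\ every tree of the forest is one-ended.
\end{corollary}

\begin{proof}
Free and wired currents agree, so by \eqref{E:gH} below $H_K$ is also the limit of harmonic measure along a wired exhaustion. There, a walk from $x$ reaches the wired vertex before $K$ with probability at least $1-\PP_x(T_K<\infty)$, which tends to $1$ as $x\to\infty$. So $H_K(x,\cdot)$ converges as $x\to\infty$. Then $m=1$ by Lemma \ref{L:kappa}, and $N=1$ by Theorem \ref{T:general}.
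\end{proof}

\paragraph{About the proof.} The main difficulty is to exclude ends of the tree which a walk from any given far point is unlikely to follow. We do this with Proposition \ref{P:cross}, an inequality for arbitrary finite networks. It says that if many trees of a rooted forest meet a sequence of vertices, while harmonic measure from these vertices varies little, then two of the trees can exchange places with many others held fixed on each side. We derive it from Fomin's identity \cite{Fomin}, which he used to explain total positivity in planar networks. Counting crossings by running Wilson's algorithm from a free boundary goes back to \cite{ABNW}. To turn such exchanges into a minor we use the ray graphs and linkages of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen \cite{U1,U2}; Section \ref{S:rays} adapts their ideas.

\section{Background and notation}\label{S:background}

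Networks are connected and locally finite, and $c(e)$ is the conductance of $e$. For $K\subset V$ we write $\partial K$ and $\din K$ for the outer and inner vertex boundaries, $E(K)$ for the set of edges with both endpoints in $K$, and $G[K]$ for the induced network. The random walk is $X$ and its hitting time of $K$ is $T_K$. We fix finite connected sets $V_n\uparrow V$ and put $G_n=G[V_n]$. A subgraph \textbf{leaves} a set of vertices if it is not contained in it.

Let $\Gamma$ be a finite network and $K$ a nonempty set of vertices. The \textbf{forest rooted at $K$}, written $F^\Gamma_K$, is the weighted UST of $\Gamma/K$, viewed as a subgraph of $\Gamma$. Each vertex $x$ lies in the tree of exactly one root $\rho(x)\in K$. We use the following facts from \cite[Chapters 4 and 10]{LP}.
\begin{itemize}
\item \emph{Wilson's algorithm} generates $F^\Gamma_K$, even if the starting points are chosen adaptively. In particular $\PP(\rho(x)=u)=H^\Gamma_K(x,u):=\PP_x(X_{T_K}=u)$.
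\item Conditioning an edge to be present or absent amounts to contracting or deleting it.
\item \emph{Kirchhoff's formula}: $e$ lies in the UST with probability $c(e)\Reff(e)$. More generally, by the transfer current theorem, the probability of an event depending on a given set of edges is a polynomial in the values of the Green function at their endpoints.
\item \emph{Monotonicity}: identifying vertices stochastically decreases the UST. Passing to a connected subnetwork stochastically increases it on the edges that remain.
\end{itemize}
We also need \textbf{Fomin's identity} \cite{Fomin}. Combined with Wilson's algorithm, it states that for distinct $u,v\in K$ and all vertices $x,y$,
\begin{multline}\label{E:fomin}
\PP(\rho(x)=u,\rho(y)=v)-\PP(\rho(x)=v,\rho(y)=u)\\
=H^\Gamma_K(x,u)H^\Gamma_K(y,v)-H^\Gamma_K(x,v)H^\Gamma_K(y,u).
\end{multline}

Let $g^\Gamma_K(x,y)$ be the expected number of visits to $y$ before $T_K$, starting from $x$, divided by the total conductance at $y$. As a quadratic form,
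\begin{equation}\label{E:var}
\langle f,g^\Gamma_Kf\rangle=\max_{\varphi|_K=0}\Big(2\langle f,\varphi\rangle-\sum_{e=xy}c(e)(\varphi(x)-\varphi(y))^2\Big).
\end{equation}
This form decreases when the network is enlarged or vertices are identified. So $g_K^{G_n}$ has a limit $g_K$, which does not depend on the exhaustion. For finite $L\supset K$, the limit is positive definite on $L\setminus K$, as one sees by taking $\varphi$ supported in $L\setminus K$. The strong Markov property gives
\begin{equation}\label{E:gH}
g^\Gamma_K(x,w)=\sum_{y\in L\setminus K}H^\Gamma_L(x,y)\,g^\Gamma_K(y,w),\qquad w\in L\setminus K.
\end{equation}
Thus $H^\Gamma_L(x,y)$, $y\in L\setminus K$, is a continuous function of finitely many values of $g^\Gamma_K$. Taking $K$ to be one point shows that $H_L=\lim_nH_L^{G_n}$ exists. We have $H_K=H_LH_K$ for $K\subset L$. For $x\notin L$, the measure $H_L(x,\cdot)$ lives on $\din L$ and depends only on the edges touching the component of $x$ in $G\setminus L$.

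We write $F^n_K=F_K^{G_n}$, and $F_K$ for its weak limit. Thus $\fF=F_{\{o\}}$, and all its trees are infinite. The \textbf{tree of $u\in K$} in $F_K$ is the component of $u$. Whether it leaves a given finite set depends on finitely many edges.

Finally we need a version of tail triviality which is uniform in $n$. Let $B$ be connected, with $K\cup\partial K\subset B\subset V_n$. Let $\Gamma_{B,n}$ be obtained from $G_n$ by contracting the edges of $F^n_K\setminus E(B)$ and deleting the other edges outside $E(B)$. This is $G[B]$ with some vertices of $\din B$ identified. Given $F^n_K\setminus E(B)$, the rest of $F^n_K$ is the forest of $\Gamma_{B,n}$ rooted at $K$.

\begin{lemma}\label{L:decouple}
Fix $K$ and $x,y\in V$. As $B\uparrow V$, we have $g_K^{\Gamma_{B,n}}(x,y)\to g_K(x,y)$ in probability, uniformly over $n$ with $V_n\supset B$.
\end{lemma}

\begin{proof}
By \eqref{E:var}, $Q=g_K^{G[B]}-g_K^{\Gamma_{B,n}}$ is a nonnegative quadratic form. For an edge $e=vw\in E(B)$, Kirchhoff's formula and monotonicity give
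\[
c(e)\,\E[Q(\id_v-\id_w)]=\PP(e\in F_K^{G[B]})-\PP(e\in F^n_K)\le\PP(e\in F_K^{G[B]})-\PP(e\in F_K),
\]
which tends to $0$. Now $Q^{1/2}$ is a seminorm vanishing on $\id_u$ for $u\in K$. Summing along paths from $K$ shows that $Q(\id_x)$ and $Q(\id_y)$ tend to $0$ in probability. We conclude by Cauchy--Schwarz, since $g_K^{G[B]}\to g_K$.
\end{proof}

\section{Harmonic measures from infinity}

\subsection{Counting extreme points}

For finite nonempty $K$, put
\[
\kappa(K)=\sum_{u\in K}\limsup_{x\to\infty}H_K(x,u).
\]
This increases with $K$, because $H_K=H_LH_K$. We write $|\nu|$ for the mass of a measure $\nu$. For probability measures $\nu_1,\dots,\nu_k$ on a finite set, we have
\begin{equation}\label{E:max}
\sum_y\max_i\nu_i(y)\ge k-\sum_{i<j}|\nu_i\wedge\nu_j|.
\end{equation}

\begin{lemma}\label{L:kappa}
We have $m=\sup_K\kappa(K)$. In particular, $m=1$ if and only if $H_K(x,\cdot)$ converges as $x\to\infty$ for every $K$. Also, $G$ has at most $m$ ends.
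\end{lemma}

\begin{proof}
Every subsequential limit of $(H_K(x,\cdot))_K$ as $x\to\infty$ lies in $\cH$. Conversely, if $h\in\cH$ then $h_K=h_LH_K$ is an average of $H_K(x,\cdot)$ over arbitrarily distant $x$. Hence
\[
\kappa(K)=\sum_{u\in K}\max_{h\in\cH}h_K(u).
\]
Each maximum is attained at an extreme point, so $\kappa(K)\le m$.

For the reverse bound it suffices, by \eqref{E:max}, to show that $|h_L\wedge h'_L|\to0$ as $L\uparrow V$ when $h\ne h'$ are extreme. For $L\subset L'$ we have $(h_{L'}\wedge h'_{L'})H_L\le h_L\wedge h'_L$. So the decreasing limits $f_K=\lim_L(h_L\wedge h'_L)H_K$ exist. They satisfy $f_K=f_LH_K$ and $f_K\le h_K\wedge h'_K$, and all have mass $\alpha=\lim_L|h_L\wedge h'_L|$. If $\alpha>0$ then $f/\alpha\in\cH$, and extremality forces $h=f/\alpha=h'$. So $\alpha=0$.

The second assertion holds because $\kappa(K)=1$ exactly when $H_K(x,\cdot)$ converges. Finally, suppose that $G\setminus K$ has $j$ infinite components. The harmonic measures of $K\cup\partial K$ from different components have disjoint supports, so $\kappa(K\cup\partial K)\ge j$.
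\end{proof}

\subsection{Equivalence of (a), (b) and (c)}\label{S:abc}

In this subsection $G$ is a recurrent graph, and we recall known facts. By \cite[Section 2.3]{vEH}, there is an affine bijection between $\cH$ and the set of potentials. So $m$ is the number of extremal potentials, and both (a) and (b) say that $m=1$.

Suppose that $a$ is the only potential. Every $f$ as in (c) is a multiple of $a$. Moreover $a$ tends to infinity \cite{NP1} and changes by at most $1$ along each edge \cite[Section 2]{NP2}. So (c) holds with $V_R=\{a\le R\}$, $R\ge1$, and $C=2$.

Conversely, suppose that (c) holds with some $C>1$. Let $a,a'$ be potentials, with $a$ extremal. For large $R$ there is $\lambda>0$ such that $\lambda a\le a'\le C^2\lambda a$ on $\partial V_R$, and hence on $V_R$ by the maximum principle. Comparing Laplacians at $o$ gives $\lambda\le1$. Thus $a'\le C^2a$ everywhere, and $a'=a$ by extremality. This proves (a).

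Theorem \ref{T:main} therefore follows from Theorem \ref{T:general}.

\section{Counting the ends of the forest}

From now on $G$ is any network. Let $M_K$ be the number of $u\in K$ whose tree in $F_K$ is infinite.

\subsection{The lower bound}

Part (i) of the next lemma is due to Li and Yu \cite{LY}. We include a proof, since it comes with that of (ii).

\begin{lemma}\label{L:ends}
\begin{enumerate}[(i)]
\item $N$ is a.s.\ constant.
\item For each finite $k\le N$, we have $\PP(M_K\ge k)\to1$ as $K\uparrow V$ through connected sets.
\item $M_K\le N$ a.s.\ for every finite connected $K$.
\item $m\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite sets $K\subset L$ and $\eta\subset E$, put
\[
N_{K,L}(\eta)=1+|\eta\cap E(K)|-\#\{\text{components of }(V,\eta\setminus E(K))\text{ contained in }L\}.
\]
This depends on finitely many edges. Removing $j$ edges from a tree leaves $j+1$ components, which has two consequences. First, $\lim_K\lim_LN_{K,L}(\fF)=N$. Second, if $\cT_n$ is the UST of $G_n$ and $V_n\supset L$, then $N_{K,L}(\cT_n)$ is the number of components of $\cT_n\setminus E(K)$ that leave $L$.

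In particular, $N_{K,L}(\cT_n)$ is a function of $\cT_n\setminus E(K)$. Fix a cylinder event. By Lemma \ref{L:decouple} and the transfer current theorem, its covariance with $\{N_{K,L}(\cT_n)\ge k\}$ tends to $0$ as $K\uparrow V$, uniformly in $L$ and $n$. Letting $n\to\infty$, then $L\uparrow V$, then $K\uparrow V$, we find that $\{N\ge k\}$ is independent of every cylinder event. This is (i).

Couple the forests so that $F^n_K\subset\cT_n$. Each component of $\cT_n\setminus E(K)$ is a union of trees of $F^n_K$, so at least $N_{K,L}(\cT_n)$ of these trees leave $L$. The same three limits give (ii).

By Kirchhoff's formula, $\fF$ contains a given spanning tree of $G[K]$ with positive probability. Conditionally on this, the rest of $\fF$ has the law of $F_K$, and the tree containing $K$ has at least $M_K$ ends. With (i), this gives (iii).

For $x\notin L\supset K$, the number $H_K(x,u)$ is at most the probability that the tree of $u$ in $F_K$ leaves $L$. Hence $\kappa(K)\le\E[M_K]$, and (iv) follows from (iii) and Lemma \ref{L:kappa}.
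\end{proof}

\subsection{The case of finitely many ends}

\begin{proposition}\label{P:finite}
If $N<\infty$, then $N=m$.
\end{proposition}

\begin{proof}
We must show that $N\le m$. Fix $0<\eps<1/8$. We choose finite sets $K\subset L\subset A\subset B\subset C$ in this order, each containing the $2$-neighbourhood of the previous one, and then $n$. The aim is that each of the following events has probability greater than $1-\eps$:
\begin{enumerate}[(1)]
\item at least $N$ trees of $F^n_K$ leave $C$;
\item at most $N$ trees of $F^n_K$ meet $\din L$;
\item $\sum_{y\in L}\max_{x\in\partial A}H_L^{\Gamma_{B,n}}(x,y)<m+\eps$;
\item at most $N$ components of $F^n_K\setminus E(B)$ leave $C$.
\end{enumerate}
Take $K$ connected with $\PP(M_K=N)>1-\eps$. This gives (1) for any $C$, once $n$ is large. Since $M_K\le N$, a large $L$ gives (2). By Lemma \ref{L:kappa} we can choose $A$ so that the inequality in (3) holds for $H_L$. Then Lemma \ref{L:decouple} and \eqref{E:gH} give (3) for a large connected $B$. Lastly $M_B\le N$, so for large $C$ and $n$ at most $N$ trees of $F^n_B$ leave $C$, with probability greater than $1-\eps$. The coupling $F^n_B\subset F^n_K$ turns this into (4).

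On (1) and (4), exactly $N$ components of $F^n_K\setminus E(B)$ leave $C$, and they lie in different trees. Fix a value of $F^n_K\setminus E(B)$ given which (1)--(4) hold together with probability greater than $1-4\eps$. We now work in the corresponding network $\Gamma=\Gamma_{B,n}$. The $N$ components have become vertices $z_1,\dots,z_N$ outside $A$. With $q(x,y)=\PP(\rho(x)=\rho(y))$, computed for $F_K^\Gamma$, we have $q(z_i,z_j)\le4\eps$ for $i\ne j$. The measures $\nu_i=H^\Gamma_L(z_i,\cdot)$ live on $\din L$. By (3) and the Markov property at $\partial A$,
\[
\sum_y\max_i\nu_i(y)\le m+\eps.
\]

The function $q(\cdot,y)$ is superharmonic outside $K$. Indeed, given the branch $\gamma$ from $y$ to $K$, the probability that $\rho(x)=\rho(y)$ is harmonic in $x$ outside $K\cup\gamma$ and equals $1$ on $\gamma$. Let $i\ne j$ and $\nu=\nu_i\wedge\nu_j$. Optional stopping in each variable gives
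\[
4\eps\ge\sum_{y,y'}\nu_i(y)\nu_j(y')q(y,y')\ge\E\sum_{u\in K}\nu\big(\rho^{-1}(u)\big)^2\ge\frac{|\nu|^2}{2N}.
\]
The last step is Cauchy--Schwarz on the event (2). By \eqref{E:max}, $m+\eps\ge N-N^2\sqrt{8N\eps}$. Let $\eps\to0$.
\end{proof}

\section{Rays in graphs with no infinite clique minor}\label{S:rays}

A \textbf{ray} is a one-way infinite simple path. Fix an end $\omega$ of $G$. A \textbf{bundle} of size $k$ is a tuple $\bR=(R_1,\dots,R_k)$ of disjoint rays belonging to $\omega$. For an injection $\sigma:\{1,\dots,j\}\to\{1,\dots,k\}$, put $\bR^\sigma=(R_{\sigma(1)},\dots,R_{\sigma(j)})$.

For a finite set $Z$, write $\bR\to_Z\bR'$ if there is a bundle $\bQ$ such that, for each $i$,
\begin{itemize}
\item $Q_i$ and $R_i$ share an initial segment which contains every vertex of $Z$ on either ray;
\item $Q_i$ and $R'_i$ share a tail.
\end{itemize}
We call $\bQ$ a \textbf{rerouting} of $\bR$ onto $\bR'$ after $Z$. The condition becomes stronger as $Z$ grows. Write $\bR\sim\bR'$ if it holds for every finite $Z$. Clearly $\bR\sim\bR'$ implies $\bR^\sigma\sim(\bR')^\sigma$.

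The \textbf{ray graph} of a finite family of disjoint rays has the rays as its vertices. Two rays are adjacent if they are joined by infinitely many disjoint paths which meet no other ray of the family. We use three basic facts from \cite[Lemma 4.3]{U1} and \cite[Sections 3 and 4]{U2}.
\begin{itemize}
\item[(R1)] If $\bR,\bR'$ are bundles of the same size and $Z$ is finite, then $\bR\to_Z(\bR')^\sigma$ for some permutation $\sigma$. As there are finitely many permutations, one $\sigma$ works for all $Z$.
\item[(R2)] The ray graph of a finite family of disjoint rays in $\omega$ is connected.
\item[(R3)] Let $\bR$ be a bundle drawn from such a family. If $\bR'$ is obtained by replacing one entry with an unused neighbour in the ray graph, then $\bR\sim\bR'$. We call this move a \textbf{slide}.
\end{itemize}

\begin{lemma}\label{L:equiv}
The relation $\sim$ is an equivalence relation. The permutations $\sigma$ with $\bR\sim\bR^\sigma$ form a group $\Sym(\bR)$, which depends only on the class of $\bR$. For every bundle $\bR$ there is a finite set $Z$ such that, for all injections $\sigma$ and all bundles $\bR'$,
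\begin{equation}\label{E:decisive}
\bR^\sigma\to_Z\bR'\quad\text{implies}\quad\bR^\sigma\sim\bR'.
\end{equation}
\end{lemma}

We call such a set $Z$ \textbf{decisive} for $\bR$. Any larger finite set is also decisive.

\begin{proof}
We first check that
\begin{equation}\label{E:splice}
\bR\to_Z\bR'\ \text{ and }\ \bR'\sim\bR''\quad\text{imply}\quad\bR\to_Z\bR''.
\end{equation}
Let $\bQ$ be a rerouting of $\bR$ onto $\bR'$ after $Z$. Pick $v_i$ on the common tail of $Q_i$ and $R'_i$, beyond all visits to $Z$. Let $Y$ consist of $Z$ and the initial segments of all $Q_i$ and $R'_i$ up to $v_i$. Let $\bQ'$ be a rerouting of $\bR'$ onto $\bR''$ after $Y$. Then $Q'_i$ passes through $v_i$ and avoids $Y$ afterwards. Following $Q_i$ up to $v_i$ and then $Q'_i$ proves \eqref{E:splice}.

So $\sim$ is transitive. Hence the finite set $\Sym(\bR)$ is closed under composition, and is a group. If $\bR\sim\bR'$, then (R1) gives $\sigma$ with $\bR'\sim\bR^\sigma$. Thus $\sigma$ and $\sigma^{-1}$ lie in $\Sym(\bR)$, so $\bR^\sigma\sim\bR$ and $\bR'\sim\bR$. This proves symmetry. It follows at once that equivalent bundles have the same group.

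Choose $Z$ so that $\bR\to_Z\bR^\pi$ fails for every permutation $\pi\notin\Sym(\bR)$. Suppose that $\bR\to_Z\bR'$, and take $\pi$ with $\bR'\sim\bR^\pi$. By \eqref{E:splice} we have $\pi\in\Sym(\bR)$, so $\bR\sim\bR'$. The union of such sets over the finitely many bundles $\bR^\sigma$ satisfies \eqref{E:decisive}.
\end{proof}

Given a path in a ray graph, call a bundle \textbf{increasing} if its entries lie on the path in their given order. When $t$ is fixed, $\tau$ denotes the permutation of $\{1,\dots,2t+2\}$ exchanging $t+1$ and $t+2$.

\begin{proposition}\label{P:rays}
Suppose that $G$ has no infinite clique minor and that $\omega$ has bundles of every size. Then there is an integer $t$ such that the ray graph of any finite family of disjoint rays in $\omega$ has the following properties.
\begin{enumerate}[(i)]
\item Its vertices are covered by at most $t$ paths.
\item If $\bA$ and $\bB$ are bundles of size $2t+2$, increasing along the same path, then $\bA\not\sim\bB^\tau$.
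\end{enumerate}
\end{proposition}

\begin{proof}
We claim that, for some $t\ge2$, no bundle of size $t$ is equivalent to all its permutations. The argument is that of \cite{U2} for pebbly ends. If the claim fails, then by (R1) any two bundles of the same size are equivalent.

Suppose we have a bundle $\bR$ and finitely many \emph{links}: paths between its rays, internally disjoint from the rays and from each other. Freeze a finite set containing the links, and initial segments of the rays which cover the endpoints of the links. Rerouting after this set keeps all these paths and their disjointness. To add a ray, reroute $\bR$ onto all but one ray of a larger bundle, and take a far tail of the remaining ray. To link rays $i$ and $j$, reroute onto a permutation of $\bR$ whose $i$th and $j$th entries are adjacent in its ray graph, and take a far path between them. Repeat these steps for all pairs, with growing frozen sets. In the limit the frozen segments form infinitely many disjoint connected sets, any two of which are linked. This gives an infinite clique minor, and proves the claim.

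For (i), take a spanning tree of the ray graph. If it had $t+1$ leaves, a bundle occupying $t$ of them could be permuted arbitrarily by slides, using the spare leaf. So the tree has at most $t$ leaves, and is covered by at most $t$ paths.

For (ii), note that increasing bundles of the same size are equivalent, since they can all be slid to the start of the path. So $\bA\sim\bB^\tau$ would give $\bA\sim\bA^\tau$. For $1\le j<t$, restrict this relation to the $t$ consecutive indices of which $t+1$ is the $j$th. We find that the common group of the increasing bundles of size $t$ contains the transposition of $j$ and $j+1$. These transpositions generate all permutations, contrary to the choice of $t$.
\end{proof}

\section{(b) implies (d): proof of Theorem \ref{T:general}}

By Lemma \ref{L:ends} and Proposition \ref{P:finite}, it remains to prove the following.

\begin{proposition}\label{P:main}
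If $m<\infty$ and $G$ has no infinite clique minor, then $N<\infty$.
\end{proposition}

We begin with the estimate on finite networks that drives the proof.

\subsection{A crossing inequality}

Let $\Gamma$ be a finite network, $U$ a nonempty set of roots, and $x_1,\dots,x_s$ distinct vertices. Consider the word $(\rho(x_1),\dots,\rho(x_s))$ defined by $F^\Gamma_U$. A \textbf{$t$-cross} is a sequence $(u_1,\dots,u_{2t+2})$ of distinct roots such that each of
\[
(u_1,\dots,u_{2t+2})\qquad\text{and}\qquad(u_{\tau(1)},\dots,u_{\tau(2t+2)})
\]
is a subsequence of this word with positive probability.

\begin{proposition}\label{P:cross}
Let $\mu=\sum_{u\in U}\max_iH^\Gamma_U(x_i,u)$. If there is no $t$-cross, then
\[
\E\big[\#\{\rho(x_1),\dots,\rho(x_s)\}\big]\le(\mu+2t+5)^2.
\]
\end{proposition}

\begin{proof}
Run Wilson's algorithm from $x_1,x_2,\dots$ until $t+2$ different roots have appeared, say at $x_a$. Then run it from $x_s,x_{s-1},\dots$ until $t+2$ further roots have appeared, say at $x_b$ with $b>a$. Call these the left and right roots. If we run out of vertices, the word has fewer than $2t+4$ different letters. Otherwise, condition on the forest $W$ built so far.

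The rest of the forest is the rooted forest of the network in which each tree of $W$ is contracted to its root. So \eqref{E:fomin} holds for the conditional law, with $\tilde H(x,u)=\PP(\rho(x)=u\mid W)$ in place of $H^\Gamma_U$. If $u$ has not appeared, its tree in $W$ is $\{u\}$, and hence $\tilde H(x,u)\le H_U^\Gamma(x,u)$. Putting $\mu_u=\max_i\tilde H(x_i,u)$, we obtain
\begin{equation}\label{E:mu}
\sum_u\mu_u\le\mu+2t+4.
\end{equation}

Let $u\ne v$ be any two roots. In the middle word $(\rho(x_i))_{a<i<b}$, the subsequences $(u,v)$ and $(v,u)$ cannot both have positive conditional probability. If they did, we could put in front of them $t$ left roots and after them $t$ right roots, all different from $u$ and $v$, and get a $t$-cross. Name the roots so that $(v,u)$ has probability zero, and let
\[
p_i=\big(\tilde H(x_i,u),\tilde H(x_i,v)\big)\in[0,\mu_u]\times[0,\mu_v].
\]
Fomin's identity now reads
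\[
\det(p_i,p_j)=\PP(\rho(x_i)=u,\rho(x_j)=v\mid W)\ge0,\qquad a<i<j<b.
\]
So the arguments of the nonzero vectors $p_i$ are nondecreasing in $i$. The triangles with corners $0,p_i,p_{i+1}$ therefore have disjoint interiors, and they lie in a rectangle of area $\mu_u\mu_v$. Hence
\[
\sum_{a<i<b-1}\PP\big(\{\rho(x_i),\rho(x_{i+1})\}=\{u,v\}\mid W\big)=\sum_{a<i<b-1}\det(p_i,p_{i+1})\le2\mu_u\mu_v.
\]
Sum over unordered pairs $\{u,v\}$. The conditional expected number of changes of letter in the middle word is at most $(\sum_u\mu_u)^2$. By \eqref{E:mu}, the conditional expected number of different letters in the whole word is at most
\[
(2t+4)+1+(\mu+2t+4)^2\le(\mu+2t+5)^2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P:main}}

Suppose that $N=\infty$. By Lemma \ref{L:kappa}, $G$ has finitely many ends. By Lemma \ref{L:ends}(ii) and the pigeonhole principle, one of them, $\omega$, has the following property. For every $k$ there is a finite $K$ such that, with positive probability, $F_K$ contains a bundle of size $k$ whose rays start in $K$. Take $t$ from Proposition \ref{P:rays}, fix
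\[
k>2t(m+2t+6)^2,
\]
and fix a corresponding $K$. We will build a finite network in which all $k$ trees are likely to reach the boundary, and then find a $t$-cross in it.

\paragraph{Step 1: moving the roots beyond a decisive set.} For each bundle $\bR$ of size $k$ starting in $K$, there is a finite set $Z\supset K$ which is decisive for $\bR$, separates $\omega$ from the other ends, and meets each $R_i$ in an initial segment $\gamma_i$. Let $u_i$ be the last vertex of $\gamma_i$, let $U=\{u_1,\dots,u_k\}$, and let $D$ be the component of $G\setminus Z$ containing $\omega$. Let $\cI$ be the increasing event that, for each $i$, the configuration contains a ray which starts at $u_i$ and then stays in $D$.

There are countably many possibilities for $(Z,\gamma_1,\dots,\gamma_k)$. So we may fix a deterministic bundle $\bR$, with such data, for which
\[
\PP\big(\gamma_1\cup\dots\cup\gamma_k\subset F_K,\ F_K\in\cI\big)>0.
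\]
Let $G'=G[D\cup U]$. This network is connected, and all its rays belong to $\omega$. Let $F'$ be its free forest rooted at $U$. Conditioning $F_K$ to contain the $\gamma_i$ amounts to gluing $K\cup\bigcup_i\gamma_i$ into one vertex. The resulting network contains $G'/U$ as a connected subnetwork. By monotonicity, $\PP(F'\in\cI)>0$.

\paragraph{Step 2: making $\cI$ likely.} By L\'evy's zero--one law, there are finite sets of edges $A\subset E_0$ with $\PP(F'\cap E_0=A)>0$ and $\PP(F'\in\cI\mid F'\cap E_0=A)>1/2$. Multiply the conductances by $\lambda$ on $A$ and by $\lambda^{-1}$ on $E_0\setminus A$. This reweights the law of $F'$ by a factor proportional to $\lambda^{-|(F'\cap E_0)\triangle A|}$. For large $\lambda$ we therefore have
\begin{equation}\label{E:likely}
\PP(F'\in\cI)>1/2.
\end{equation}
From now on $G'$ carries these new conductances.

Let $L$ be a finite set containing $Z\cup\partial Z$ and the endpoints of $E_0$. From a point of $D\setminus L$, the harmonic measure of $L\cap(D\cup U)$ in $G'$ equals that of $L$ in $G$. Writing $\kappa'$ for the quantity $\kappa$ of $G'$, we get
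\begin{equation}\label{E:rank}
\kappa'(U)\le\kappa'\big(L\cap(D\cup U)\big)\le\kappa(L)\le m.
\end{equation}

\paragraph{Step 3: cutting out a finite network.} In this step boundaries are taken in $G'$. By \eqref{E:rank}, there is a finite $B\supset U$ with
\[
\sum_{u\in U}\max_{x\in\partial B}H_U^{G'}(x,u)<m+1.
\]
Choose a finite connected $B'\supset B\cup\partial B$ so large that the same inequality holds in every finite connected induced subnetwork of $G'$ containing $B'$.

Take a largest family of disjoint rays in $G'\setminus B'$ starting in $\partial B'$. By Menger's theorem and compactness, there is a set $S$, consisting of one vertex from each of them, which meets every ray of $G'\setminus B'$ starting in $\partial B'$. The component $C$ of $G'\setminus S$ containing $B'$ is therefore finite. Let $\Gamma=G'[C\cup S]$, which is connected. For $x\in S$, let $P_x$ be the tail of the chosen ray through $x$ which starts at $x$. After its first vertex, $P_x$ avoids $S$, and hence also the finite component $C$. So the $P_x$ are disjoint rays in $\omega$, each meeting $\Gamma$ only in its first vertex.

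By the Markov property at $\partial B$,
\begin{equation}\label{E:muS}
\sum_{u\in U}\max_{x\in S}H^\Gamma_U(x,u)<m+1.
\end{equation}
On $\cI$, every root is joined to $S$ inside $\Gamma$. By \eqref{E:likely} and monotonicity, all $k$ trees of $F^\Gamma_U$ meet $S$ with probability greater than $1/2$. Thus $\E[\#\rho(S)]>k/2$.

\paragraph{Step 4: the contradiction.} By Proposition \ref{P:rays}(i), the ray graph of $(P_x)_{x\in S}$ in $G$ is covered by at most $t$ paths. One of them, say $P_{x_1},\dots,P_{x_s}$, satisfies
\[
\E\big[\#\{\rho(x_1),\dots,\rho(x_s)\}\big]>\frac k{2t}>(m+2t+6)^2.
\]
By \eqref{E:muS} and Proposition \ref{P:cross}, there is a $t$-cross $(u_{\sigma(1)},\dots,u_{\sigma(2t+2)})$.

Take a rooted spanning forest of $\Gamma$ and indices $i_1<\dots<i_{2t+2}$ with $\rho(x_{i_j})=u_{\sigma(j)}$. For each $j$, follow $\gamma_{\sigma(j)}$, then the path in the forest from $u_{\sigma(j)}$ to $x_{i_j}$, then $P_{x_{i_j}}$. These rays are disjoint, and they meet $Z$ only in the segments $\gamma_{\sigma(j)}$. So $\bR^\sigma\to_Z\bA$ for an increasing bundle $\bA$. A forest realising the other order gives, in the same way, $\bR^\sigma\to_Z\bB^\tau$ for an increasing bundle $\bB$. Since $Z$ is decisive,
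\[
\bA\sim\bR^\sigma\sim\bB^\tau.
\]
This contradicts Proposition \ref{P:rays}(ii). Proposition \ref{P:main} is proved, and with it Theorems \ref{T:general} and \ref{T:main}. \qed

\section{Proof of Theorem \ref{T:sharp}}

Let $G$ be one-ended, with an infinite clique minor. We find in $G$ a binary tree of finite blocks, each attached to a ray. The conductances will be such that a walk soon moves to the ray and stays near it, while the UST contains a supercritical percolation on the blocks. Below, $w$ ranges over finite binary words.

\begin{lemma}\label{L:partition}
There is a partition of $V$ into connected sets $C_*$ and $(C_w)_w$ such that $G[C_*]$ has a one-ended spanning tree, and each $C_w$ is finite and adjacent to $C_*$, $C_{w0}$ and $C_{w1}$.
\end{lemma}

\begin{proof}
Join the binary tree to a ray by a perfect matching of their vertices. This graph is countable, so it is a minor of $G$. It is locally finite, so its branch sets can be taken finite. Let $C_w$ be the branch set of $w$, and $C_*$ the union of the branch sets of the ray. These sets have the required properties, except that their union $Y$ need not be $V$. It suffices to find a spanning forest of $G$ rooted at $Y$ whose trees are finite, and to add each tree to the set containing its root.

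There are disjoint finite connected sets $A_1,A_2,\dots$, each meeting $Y$, such that $A_j$ meets every ray starting in $V_j$. Indeed, put $Z=V_j\cup A_1\cup\dots\cup A_{j-1}$ and let $D$ be the unique infinite component of $G\setminus Z$. Take for $A_j$ a finite connected subset of $D$ containing $D\cap\partial Z$ and a point of $Y$.

In each $A_j$ choose a spanning forest rooted at $A_j\cap Y$. The components of $G\setminus(Y\cup\bigcup_jA_j)$ contain no ray, so they are finite. Attach a spanning tree of each of them by a single edge. The resulting trees are finite, since $G$ is locally finite.
\end{proof}

\paragraph{The conductances.} Choose a spanning tree of each part, one-ended in the case of $C_*$. Call their edges \emph{strong} and give them conductance $1$. All other edges are \emph{weak}. Let $s_0,s_1,\dots$ be a ray in the tree of $C_*$, and let $d(y)$ be the distance from $s_0$ to $y$ in this tree. Choose an edge $f_w$ from $C_w$ to $C_*$ and, for nonempty $w$, an edge $e_w$ from $C_w$ to the part of the parent of $w$. Set
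\[
c(f_w)=\eps_w,\qquad c(e_w)=8\eps_w.
\]
Let $\beta_w$ be the total conductance of the weak edges touching $C_w$, and $\beta(y)$ that of the weak edges at $y$. Choose the $\eps_w$ small enough in order of the length of $w$, and then the remaining weak conductances small enough. We can arrange that every conductance is the reciprocal of an integer, and that
\begin{equation}\label{E:small}
\beta_w\le10\eps_w,\qquad\sum_w|C_w|\beta_w\le\frac12,\qquad\sum_{y\in C_*}(1+d(y))\beta(y)<\infty.
\end{equation}
In particular the weak conductances are summable.

\paragraph{Recurrence.} Let $W_j$ consist of the parts $C_w$ with $|w|\le j$ and of the finite side of the edge $s_js_{j+1}$ in the tree of $C_*$. These finite sets exhaust $V$, and $s_js_{j+1}$ is the only strong edge leaving $W_j$. The function $J^{-1}\sum_{j=J+1}^{2J}\id_{W_j}$ has finite support and equals $1$ on $W_J$. Its energy is at most $1/J$ plus the total conductance of the weak edges outside $E(W_J)$. This tends to $0$, so the network is recurrent.

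\paragraph{Harmonic measure from infinity.} Let $j\ge1$ and $C^j_*=C_*\setminus W_{j-1}$. For $y\in C_*^j$, the expected number of steps taken from $y$ along weak edges before $T_{s_j}$ is at most $\beta(y)\Reff(y\leftrightarrow s_j)\le\beta(y)d(y)$. So a walk started in $C^j_*$ reaches $s_j$ without leaving $C^j_*$ with probability at least $1-\delta_j$, where
\[
\delta_j=\sum_{y\in C^j_*}\beta(y)d(y)\longrightarrow0.
\]

Next let $x\in C_w$, and let $g$ be the normalised Green function of the walk killed on leaving $C_w$. The walk leaves through a given edge $e$ at $y\in C_w$ with probability $c(e)g(x,y)$. Hence $\max_yg(x,y)\ge1/\beta_w$. As $g(x,\cdot)$ is the voltage of a unit current, it changes by at most $1$ along each strong edge. By \eqref{E:small},
\[
\min_{y\in C_w}g(x,y)\ge\frac1{\beta_w}-|C_w|\ge\frac1{2\beta_w}.
\]
So the walk leaves $C_w$ through $f_w$ with probability at least $1/20$.

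Fix $j$ and $r$. Since the $C_w$ are finite, only finitely many $x$ have a path to $W_{j-1}$ which avoids $C_*$ before its last vertex and changes part at most $r$ times. From any other $x\notin C_*$, the walk enters $C^j_*$ before $W_{j-1}$ with probability at least $1-(19/20)^r$. Combining the two estimates,
\begin{equation}\label{E:funnel}
\liminf_{x\to\infty}\PP_x\big(T_{s_j}<T_{W_{j-1}}\big)\ge1-\delta_j.
\end{equation}
If $K\subset W_{j-1}$, it follows that $\limsup_{x\to\infty}|H_K(x,u)-H_K(s_j,u)|\le\delta_j$. Letting $j\to\infty$ shows that $H_K(x,u)$ converges as $x\to\infty$.

\paragraph{The ends of the tree.} Reveal the states of the edges $e_w$ in order of the length of $w$. The edges revealed before $e_w$ do not touch $C_w$. So, in the conditioned network, the endpoints of $e_w$ are separated by a cut of conductance at most $\beta_w$. By Kirchhoff's formula, $e_w\in\cT$ with conditional probability at least $8\eps_w/\beta_w\ge4/5$. These edges therefore dominate Bernoulli percolation of parameter $4/5$ on the binary tree, which a.s.\ has a cluster with uncountably many ends.

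The endpoints of a strong edge of $C_w$ are separated by a cut of conductance at most $1+\beta_w$. This edge is thus missing from $\cT$ with probability at most $\beta_w$. By \eqref{E:small} and Borel--Cantelli, a.s.\ all but finitely many $C_w$ are connected in $\cT$. Hence $\cT$ a.s.\ has uncountably many ends.

\paragraph{Passing to a subdivision.} Replace each edge $e$ by a path of $1/c(e)$ edges of unit conductance. Simple random walk on this graph, observed each time it moves to a different original vertex, is the network walk. So the subdivision is recurrent and satisfies \eqref{E:funnel} and (b). It satisfies (a) and (c) by Section \ref{S:abc}. The edges $e$ whose whole path lies in the UST of the subdivision form the UST of the network. So the former tree also has uncountably many ends.

Finally, the walk conditioned never to return to $o$ is the Doob transform by the potential kernel. It visits a vertex $y$ with probability $\lim_{x\to\infty}\PP_x(T_y<T_o)$; see \cite[Section 2.2]{vEH}. By \eqref{E:funnel}, for large $j$ two independent conditioned walks both visit $s_j$ with probability at least $1-2\delta_j$. So a.s.\ they both visit $s_j$ for infinitely many $j$. This completes the proof of Theorem \ref{T:sharp}. \qed

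\end{document}
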